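\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{ex}[teo]{Example}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\KK}{\mathbb{K}}

\begin{document}

\title{Maximal points and the number of good semigroups of $\NN^2$ of a given genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there are $g^{g/2+o(g)}$ local good semigroups of $\NN^2$ of genus $g$. Consequently, the ratios of consecutive terms of this counting sequence are unbounded. Thus the theorem of Zhai on numerical semigroups has no two-branch analogue, as Maugeri and Zito expected. The upper bound follows from an inequality between the number of maximal points of a good semigroup and the genera of its two projections. The lower bound is obtained by matching the elements of two copies of a numerical semigroup in many ways. We also show that value semigroups of curves with two branches already grow faster than any exponential.
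\end{abstract}

\section{Introduction}

The value semigroup of an irreducible algebroid curve is a numerical semigroup, and its genus is the $\delta$-invariant of the curve. The number of numerical semigroups of genus $g$ grows exponentially. Bras-Amor\'os \cite{Bras} conjectured, and Zhai \cite{Zhai} proved, that the ratio of two consecutive numbers tends to the golden ratio.

For curves with several branches, the role of numerical semigroups is played by the good semigroups of Barucci, D'Anna and Fr\"oberg \cite{BDF}. The problem of counting them by genus was taken up by Maugeri and Zito \cite{MZ}. They arranged the local good semigroups of $\NN^2$ in a tree and computed the number $n_g$ of those of genus $g$ for small $g\geq 1$. The sequence begins
$$1,\ 3,\ 10,\ 29,\ 78,\ 211,\ 555,\ 1419,\ 3658,\ 9291,\ 23559,\ 59750,\ 151489.$$
Although the last ratios in this list are close to $2.54$, their data led them to suggest that $n_g/n_{g-1}$ diverges. To our knowledge, it was not known whether the growth of $n_g$ is exponential. We determine $\log n_g$ asymptotically (cf.\ Theorems \ref{upper} and \ref{lower}):

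\smallskip

\noindent{\bf Theorem} {\it As $g\to\infty$, one has
$$\tfrac12\, g\log g-O(g\log\log g)\ \leq\ \log n_g\ \leq\ \tfrac12\, g\log g+O(g).$$
In particular, $n_g=g^{g/2+o(g)}$ and the sequence $n_g/n_{g-1}$ is unbounded.}

\smallskip

The ratios have size $g^{1/2+o(1)}$ in geometric mean (see Corollary \ref{ratios}). We do not prove the stronger statement that they tend to infinity along all integers.

In Section 2, we describe a good semigroup and its genus in terms of its projections and its maximal points. For value semigroups this description goes back to Garc\'{\i}a \cite{Garcia} (see also \cite{Delgado} and \cite{BDF}), and the genus formula is a case of the branch-by-branch computation of colengths in \cite{GH} and \cite{HH}. We include proofs for arbitrary good semigroups.

In Section 3, we show that the maximal points form a centrally symmetric set, apart from a number of exceptions bounded by the sum of the genera of the projections (see Proposition \ref{key}). This gives the upper bound. In Section 4, we construct enough semigroups to reach it. Section 5 concerns the semigroups that come from curves.

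\section{Maximal points of good semigroups}

We give $\NN^2$ the product order and denote its standard basis by $e_1,e_2$. A submonoid $S\subseteq\NN^2$ is a \emph{good semigroup} if the following conditions hold:
\begin{enumerate}
\item[(G1)] if $\alpha,\beta\in S$, then $\inf(\alpha,\beta)\in S$;
\item[(G2)] if $\alpha,\beta\in S$, $\{i,j\}=\{1,2\}$, $\alpha_i=\beta_i$ and $\alpha_j<\beta_j$, then there is $\varepsilon\in S$ with $\varepsilon_i>\alpha_i$ and $\varepsilon_j=\alpha_j$;
\item[(G3)] there is $c\in\NN^2$ with $c+\NN^2\subseteq S$.
\end{enumerate}
It is \emph{local} if $(0,0)$ is its only element with a zero coordinate.

For $c$ as in (G3), all saturated chains in $S$ from $(0,0)$ to $c$ have the same length $\ell$ (see \cite[Section 2]{DAnna}). The number $g(S)=c_1+c_2-\ell$ does not depend on $c$ and is called the \emph{genus} of $S$. For a numerical semigroup $T$ we write, as usual, $g(T)=\sharp(\NN\setminus T)$. We will use two elementary facts: every gap of $T$ is smaller than $2g(T)$, and $\sharp(T\setminus(x+T))=x$ for every $x\in T$.

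Let $S$ be a local good semigroup. Its projections $S_1$ and $S_2$ are numerical semigroups. For $a\in S_1$ and $b\in S_2$, put
$$\pi(a)=\sup\{b';\ (a,b')\in S\},\qquad \pi'(b)=\sup\{a';\ (a',b)\in S\},$$
with values in $\NN\cup\{\infty\}$. By (G2), for finite $a$ and $b$ we have $\pi(a)=b$ if and only if $\pi'(b)=a$. Such pairs $(a,b)$ are the \emph{maximal points} of $S$. They form a set $M$, which is finite by (G3) and contains $(0,0)$.

Conversely, given numerical semigroups $S_1$ and $S_2$, call a finite set $M\subset S_1\times S_2$ a \emph{matching} if it contains $(0,0)$ and both projections are injective on it. A matching defines functions $\pi$ on $S_1$ and $\pi'$ on $S_2$: we set $\pi(a)=b$ and $\pi'(b)=a$ for $(a,b)\in M$, and all other values are $\infty$. We say that $M$ is \emph{superadditive} if
\begin{equation}\label{super}
\pi(a+a')\geq\pi(a)+\pi(a')\qquad\mbox{and}\qquad \pi'(b+b')\geq\pi'(b)+\pi'(b')
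\end{equation}
for all $a,a'\in S_1$ and $b,b'\in S_2$.

\begin{prop}\label{dictionary}
The map $S\mapsto(S_1,S_2,M)$ is a bijection from the local good semigroups of $\NN^2$ onto the triples formed by two numerical semigroups and a superadditive matching. Its inverse is given by
\begin{equation}\label{inverse}
S=\{(a,b)\in S_1\times S_2;\ b\leq\pi(a)\ \mbox{and}\ a\leq\pi'(b)\}.
\end{equation}
\end{prop}

\begin{proof}
Let $S$ be a local good semigroup. Then \eqref{super} holds because $S$ is closed under addition. If $(a,b)$ belongs to the right-hand side of \eqref{inverse}, there are $(a,b'),(a',b)\in S$ with $b'\geq b$ and $a'\geq a$, and so $(a,b)\in S$ by (G1). The other inclusion is clear.

Now take a triple with $M$ superadditive, and define $S$ by \eqref{inverse}. By \eqref{super} it is a monoid. It satisfies (G3) because $M$ is finite, and it is local because $\pi(0)=\pi'(0)=0$. It contains $M$. If $\pi(a)=\infty$, it contains $(a,b)$ for all large $b$, and similarly if $\pi'(b)=\infty$. Hence its projections are $S_1$ and $S_2$, and its two supremum functions are $\pi$ and $\pi'$.

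To check (G1), let $(a,b),(a',b')\in S$ with $a\leq a'$ and $b'\leq b$. Then $b'\leq b\leq\pi(a)$ and $a\leq a'\leq\pi'(b')$, so $(a,b')\in S$.

To check (G2), let $(a,b),(a,b')\in S$ with $b<b'$. Then $(a,b)\notin M$, so $\pi'(b)>a$. Thus $(a',b)\in S$ for some $a'>a$. The other case is symmetric.
\end{proof}

\begin{prop}\label{genus}
For every local good semigroup $S$ one has
$$g(S)=g(S_1)+g(S_2)+\sharp M.$$
\end{prop}

\begin{proof}
For $\beta\in\NN^2$, let $[\beta]$ be the least element of $S$ that is $\geq\beta$. It exists by (G1) and (G3). We have $[\beta+e_i]\neq[\beta]$ if and only if some $\sigma\in S$ satisfies $\sigma\geq\beta$ and $\sigma_i=\beta_i$.

No element of $S$ lies strictly between $[\beta]$ and $[\beta+e_i]$. Indeed, such an element $\sigma$ would have $\sigma_i=\beta_i=[\beta]_i$ and $\sigma_j>[\beta]_j$, where $j\neq i$. By (G2), there would be $\varepsilon\in S$ with $\varepsilon\geq\beta+e_i$ and $\varepsilon_j=[\beta]_j<\sigma_j$. This contradicts $\varepsilon\geq[\beta+e_i]\geq\sigma$.

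Choose $c$ as in (G3), larger than every maximal point in both coordinates. Let $\beta$ move by unit steps from $(0,0)$ to $(0,c_2)$ and then to $c$. The distinct values of $[\beta]$ form a saturated chain in $S$. The vertical step starting at $(0,b)$ changes $[\beta]$ exactly when $b\in S_2$. The horizontal step starting at $(a,c_2)$ changes it exactly when $a\in S_1$ and $\pi(a)=\infty$. So the chain has length
$$(c_2-g(S_2))+(c_1-g(S_1)-\sharp M),$$
and the formula follows.
\end{proof}

\begin{ex}
Let $g(S)=3$. If $\sharp M=1$, there are five choices for $(S_1,S_2)$. If $\sharp M=2$, then up to symmetry $S_1=\langle2,3\rangle$, $S_2=\NN$, and the nonzero maximal point is $(2,1)$ or $(3,1)$. If $\sharp M=3$, then $S_1=S_2=\NN$ and $M=\{(0,0),(1,1),(2,2)\}$. Hence $n_3=5+4+1=10$, in agreement with \cite{MZ}.
\end{ex}

\section{Symmetry of maximal points and the upper bound}

For a maximal point $\alpha$ of a local good semigroup $S$, put
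$$D(\alpha)=\{\beta\in M;\ \alpha-\beta\in M\}.$$
This set contains $(0,0)$ and $\alpha$, and it is invariant under $\beta\mapsto\alpha-\beta$.

\begin{prop}\label{key}
There is $\alpha\in M$ such that
$$\sharp\left(M\setminus D(\alpha)\right)\leq g(S_1)+g(S_2).$$
\end{prop}

\begin{proof}
Let $x$ be the least element of $S_1$ with $\pi(x)=\infty$, and put
$$M_0=\{(a,b)\in M;\ a<x\}.$$
By \eqref{super}, $\pi$ is infinite on $x+S_1$. So $\sharp M\leq\sharp(S_1\setminus(x+S_1))=x$. Every natural number smaller than $x$ is either a gap of $S_1$ or the first coordinate of a point of $M_0$. Hence
\begin{equation}\label{first}
\sharp M\leq g(S_1)+\sharp M_0.
\end{equation}

The set $M_0$ contains $(0,0)$. Let $\alpha=(a_0,b_0)$ be its point with the largest second coordinate. We claim that if $(a,b)\in M_0$ and $b':=b_0-b$ lies in $S_2$, then $(a,b)\in D(\alpha)$.

Put $a'=\pi'(b')$. The second inequality in \eqref{super} gives
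$$a+a'\leq\pi'(b_0)=a_0<x.$$
Thus $a'$ is finite and $(a',b')\in M$. Also, $a+a'$ is an element of $S_1$ smaller than $x$, so $(a+a',\pi(a+a'))\in M_0$. The first inequality in \eqref{super} gives $\pi(a+a')\geq b+b'=b_0$. By the choice of $\alpha$, this forces $\pi(a+a')=b_0$, and therefore $a+a'=a_0$. So $\alpha-(a,b)=(a',b')\in M$, which proves the claim.

It follows that $(a,b)\mapsto b_0-b$ maps $M_0\setminus D(\alpha)$ injectively into $\NN\setminus S_2$. Hence $\sharp M_0\leq g(S_2)+\sharp D(\alpha)$, and we conclude by \eqref{first}.
\end{proof}

\begin{teo}\label{upper}
For every $g\geq1$ one has $n_g\leq 2^{10g}(2g)^{g/2+2}$.
\end{teo}

\begin{proof}
Let $g(S)=g$. By \eqref{super}, the set $\{0\}\cup\{a\in S_1;\ \pi(a)=\infty\}$ is a numerical semigroup. Its genus is $g(S_1)+\sharp M-1<g$. So the gaps of $S_1$ and the first coordinates of the points of $M$ lie in $[0,2g)$. The same holds for $S_2$ and the second coordinates.

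Take $\alpha=(a_0,b_0)$ as in Proposition \ref{key} and write $D=D(\alpha)$. We record five subsets of $[0,2g)$: the gaps of $S_1$, the gaps of $S_2$, the two projections of $M$, and the first projection of $D$. There are at most $2^{10g}$ possibilities. The last set determines $a_0$, which is its largest element.

Next we record $b_0$, followed by the second coordinates of the points of $M\setminus D$ and of the points $(a,b)\in D$ with $a\leq a_0/2$, listed in order of their first coordinates. By the symmetry of $D$, these data determine $M$, and hence $S$.

By Propositions \ref{key} and \ref{genus},
$$\sharp(M\setminus D)+\frac{\sharp D}{2}=\frac{\sharp(M\setminus D)+\sharp M}{2}\leq\frac{g(S_1)+g(S_2)+\sharp M}{2}=\frac g2 .$$
The list has at most $1+\sharp(M\setminus D)+(\sharp D+1)/2\leq g/2+2$ entries, and its length is determined by the five sets. Each entry lies in $[0,2g)$, so the result follows.
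\end{proof}

\section{Proof of the lower bound}

We now construct many superadditive matchings whose size is close to $g(S_1)+g(S_2)$. They are obtained from a fixed matching of large square cells, for which \eqref{super} holds with enough margin to allow arbitrary permutations inside the cells.

Fix integers $Q\geq5$ and $s\geq1$, and put
$$\eta=Q^4,\qquad m=Q^5,\qquad p=ms,\qquad h=\eta s+1.$$
Every prime divisor of $p$ divides $\eta s$, so $\gcd(p,p+h)=1$. Also $p/Q<h\leq2p/Q\leq p$. Define
$$w(x,y)=px+(p+h)y,\qquad \Gamma=(\eta s,\eta s)+\NN^2,\qquad T=\{0\}\cup w(\Gamma).$$
Then $T$ is a numerical semigroup. Its nonzero elements form a translate of $\langle p,p+h\rangle$, so Sylvester's formula gives
\begin{equation}\label{genusT}
g(T)=\eta s(2p+h)-1+\tfrac12(p-1)(p+h-1).
\end{equation}
Two points of $\mathbb Z^2$ with the same image under $w$ differ by a multiple of $(p+h,-p)$. Hence, for $z,z'\in\NN^2$,
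\begin{equation}\label{unique}
z\in[0,p+h)\times[0,p)\ \ \mbox{and}\ \ w(z')=w(z)\quad\Longrightarrow\quad z'=z.
\end{equation}

For $\ell\in\NN$, put $d(\ell)=\lfloor\ell^2/(4Q^6)\rfloor$. This function is nondecreasing, and
\begin{equation}\label{d}
\begin{array}{ll}
d(\ell)\leq\eta & \mbox{if }\ \ell\leq2m,\\[1mm]
d(\ell+\ell')\geq d(\ell)+d(\ell')+2Q^2 & \mbox{if }\ \ell,\ell'\geq2\eta.
\end{array}
\end{equation}
The second inequality holds because $2\ell\ell'/(4Q^6)\geq2Q^2$. Consider the set
$$C=\{(i,j)\in\NN^2;\ i\geq\eta,\ \ \eta\leq j<m,\ \ i+d(i+j)<m\}.$$
By \eqref{d}, it contains $[\eta,m-\eta)^2$. Therefore
\begin{equation}\label{sizeC}
(1-2/Q)^2m^2\leq\sharp C\leq m^2.
\end{equation}
Moreover, if $c\in C$ and $(\eta,\eta)\leq c'\leq c$, then $c'\in C$.

For $(i,j)\in C$, write $d=d(i+j)$ and define
$$\theta(i,j)=\left\{\begin{array}{ll}(j-d,\ i+d)&\mbox{if }\ j\geq\eta+d,\\[1mm] (i,j)&\mbox{otherwise.}\end{array}\right.$$

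\begin{lema}\label{involution}
The map $\theta$ is an involution of $C$ that preserves $i+j$. The second coordinate of $\theta(i,j)$ is at most $i+d(i+j)$, with equality if $j\geq2\eta$.
\end{lema}

\begin{proof}
Clearly $\theta$ preserves $i+j$, and hence $d$. Suppose $j\geq\eta+d$, and write $(i^*,j^*)=(j-d,i+d)$. Then $i^*\geq\eta$, $\eta+d\leq j^*<m$ and $i^*+d=j<m$. So $(i^*,j^*)\in C$ and $\theta(i^*,j^*)=(i,j)$. By \eqref{d}, this case occurs whenever $j\geq2\eta$. In the other case the point is fixed, and $j<\eta+d\leq i+d$.
\end{proof}

The \emph{cell} of index $(i,j)$ is the set $B(i,j)$ of lattice points in
$$[is,(i+1)s)\times[js,(j+1)s).$$
Let $U$ be the union of the cells with index in $C$. Then $U\subseteq\Gamma\cap[0,p)^2$, and $w$ is injective on $U$ by \eqref{unique}.

Call a permutation $\sigma$ of $U$ \emph{admissible} if $\sigma(B(c))=B(\theta(c))$ for all $c\in C$. There are $((s^2)!)^{\sharp C}$ admissible permutations, and they define pairwise distinct matchings
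$$M_\sigma=\{(0,0)\}\cup\{(w(u),w(\sigma u));\ u\in U\}\subset T\times T.$$

\begin{prop}\label{construction}
For every admissible $\sigma$, the matching $M_\sigma$ is superadditive.
\end{prop}

\begin{proof}
Since $\theta$ is an involution, $\sigma^{-1}$ is admissible too. So it suffices to prove the first inequality in \eqref{super}.

Put $w^*(x,y)=w(y,x)$. Let $u\in B(i,j)$ with $(i,j)\in C$, let $\ell=i+j$, and let $j^*$ be the second coordinate of $\theta(i,j)$. Since $2p+h\leq3p$, both numbers
$$w(\sigma u)-s(p\ell+hj^*)\qquad\mbox{and}\qquad w^*(u)-s(p\ell+hi)$$
lie in $[0,3sp)$. By Lemma \ref{involution},
\begin{align}
w(\sigma u)&\leq w^*(u)+sh\,d(\ell)+3sp, \label{above}\\
w(\sigma u)&\geq w^*(u)+sh\,d(\ell)-3sp\qquad\mbox{if }\ j\geq2\eta. \label{below}
\end{align}

Let $a,a'\in T$. We may assume that both are nonzero and that $\pi(a+a')$ is finite. Then $a=w(u)$, $a'=w(u')$ and $a+a'=w(z)$, with $u,u'\in\Gamma$ and $z\in U$. By \eqref{unique}, $z=u+u'$.

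Let $c$, $c'$ and $c''$ be the indices of the cells containing $u$, $u'$ and $z$, and let $\ell$, $\ell'$ and $\ell''$ be the sums of their coordinates. We have $c,c'\geq(\eta,\eta)$ and $c+c'\leq c''\in C$. It follows that $c,c'\in C$, so $u,u'\in U$. It also follows that $\ell,\ell'\geq2\eta$, that $\ell''\geq\ell+\ell'$, and that the second coordinate of $c''$ is at least $2\eta$.

Apply \eqref{below} to $z$ and \eqref{above} to $u$ and $u'$. Since $w^*$ is linear, \eqref{d} and the inequality $h>p/Q$ give
\begin{align*}
\pi(a+a')-\pi(a)-\pi(a')&\geq sh\left(d(\ell'')-d(\ell)-d(\ell')\right)-9sp\\
&\geq 2Q^2sh-9sp\ \geq\ (2Q-9)sp\ >\ 0.\qedhere
\end{align*}
\end{proof}

By Propositions \ref{dictionary} and \ref{genus}, the triples $(T,T,M_\sigma)$ define distinct local good semigroups of genus
$$G(s)=2g(T)+1+s^2\,\sharp C.$$
By \eqref{genusT}, for fixed $Q$ we have
$$G(s)=As^2-(m-\eta)s-1,\qquad\mbox{where}\quad A=2\eta(2m+\eta)+m(m+\eta)+\sharp C.$$
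From \eqref{sizeC} we get $m^2\leq A\leq(2+8/Q)m^2\leq4m^2$. Hence
\begin{equation}\label{G}
G(s)\leq(2+8/Q)m^2s^2\qquad\mbox{and}\qquad 0<G(s+1)-G(s)\leq12m^2s.
\end{equation}
The next lemma covers the genera between two consecutive values of $G$.

\begin{lema}\label{fill}
If $s\geq12Q^2$ and $G(s)\leq g<G(s+1)$, then $n_g\geq((s^2)!)^{\sharp C}$.
\end{lema}

\begin{proof}
Let $E\subset\Gamma$ be the set of lattice points of $[p,p+h)\times[\eta s,2\eta s)$. It is disjoint from $U$ and from $\Gamma+\Gamma$. By \eqref{unique}, $w$ is injective on $E$, and $w(E)$ consists of minimal generators of $T$ that do not lie in $w(U)$. By \eqref{G},
$$\sharp E=h\eta s\geq\eta^2s^2\geq12m^2s>g-G(s).$$
Remove $g-G(s)$ elements of $w(E)$ from $T$. What remains is a numerical semigroup $T'$, and each $M_\sigma$ is a superadditive matching in $T'\times T$. The triples $(T',T,M_\sigma)$ define distinct local good semigroups of genus $g$.
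\end{proof}

\begin{teo}\label{lower}
One has $\log n_g\geq\frac12\,g\log g-O(g\log\log g)$.
\end{teo}

\begin{proof}
For large $g$, take $Q=\lceil\log g\rceil$. Then $G(1)\leq4Q^{10}\leq g$, so there is $s$ with $G(s)\leq g<G(s+1)$. By \eqref{G},
$$g<(2+8/Q)m^2(s+1)^2\leq4Q^{10}(s+1)^2.$$
Thus $s\geq12Q^2$ for large $g$, and
$$m^2s^2\geq\frac g2\left(1-O(1/Q)\right),\qquad \log s^2\geq\log g-O(\log Q).$$
Using Lemma \ref{fill}, \eqref{sizeC} and the inequality $\log N!\geq N(\log N-1)$, we obtain
$$\log n_g\geq(1-2/Q)^2m^2s^2(\log s^2-1)\geq\frac g2\left(1-O(1/Q)\right)\left(\log g-O(\log Q)\right).$$
With our choice of $Q$, this is the stated bound.
\end{proof}

Theorems \ref{upper} and \ref{lower} give the following consequence, which completes the proof of the theorem in the Introduction.

\begin{cor}\label{ratios}
Fix $\lambda>1$. The geometric mean of the ratios $n_k/n_{k-1}$ over $g<k\leq\lambda g$ is $g^{1/2+o(1)}$. In particular, the sequence $n_g/n_{g-1}$ is unbounded.
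\end{cor}

\begin{proof}
There are $(\lambda-1)g+O(1)$ such ratios. The logarithm of their product is
$$\log n_{\lfloor\lambda g\rfloor}-\log n_g=\tfrac12(\lambda-1)\,g\log g+O(g\log\log g).\qedhere$$
\end{proof}

\section{Value semigroups of curves with two branches}

Let $\KK$ be an algebraically closed field. The local ring $\mathcal O$ of an algebroid curve with two branches is a local $\KK$-subalgebra of finite codimension of $\KK[[t_1]]\times\KK[[t_2]]$. Its \emph{value semigroup} is the set of pairs of orders of its non-zero divisors. It is a local good semigroup whose genus is that codimension, but not every local good semigroup arises in this way (see \cite{DAnna} and \cite[Example 2.16]{BDF}). Let $v_g$ be the number of value semigroups of genus $g$.

\begin{teo}
For $g\geq3$ one has $v_g\geq\lfloor g/3\rfloor!$. Consequently,
$$\tfrac13\,g\log g-O(g)\leq\log v_g\leq\tfrac12\,g\log g+O(g).$$
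\end{teo}

\begin{proof}
Put $k=\lfloor g/3\rfloor$ and $e=g+1-2k\geq k$. For a permutation $\sigma$ of $\{0,\ldots,k-1\}$, let
$$\mathcal O_\sigma=\KK\cdot(1,1)+\sum_{i=0}^{k-1}\KK\cdot\big(t_1^{e+i},\,t_2^{k+\sigma(i)}\big)+\left(t_1^{e+k}\KK[[t_1]]\times t_2^{2k}\KK[[t_2]]\right).$$
The product of two elements without constant term lies in the last summand. So $\mathcal O_\sigma$ is a local subalgebra, of codimension $(e+3k)-(k+1)=g$.

For $0\leq i<k$, an element of $\mathcal O_\sigma$ of order $e+i$ in $t_1$ has order at most $k+\sigma(i)$ in $t_2$, and this bound is attained. Thus $(e+i,k+\sigma(i))$ is a maximal point of the value semigroup, which therefore determines $\sigma$. This proves the lower bound. The upper bound follows from Theorem \ref{upper}, since $v_g\leq n_g$.
\end{proof}

We do not know whether the semigroups of Section 4 come from curves. This leaves the following question.

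\medskip

\noindent{\bf Problem:} Determine $\log v_g$ asymptotically. In particular, does $v_g/n_g$ tend to zero?

\end{document}
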